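# A short proof of the Dencker–Wittsten theorem on the range of systems of principal type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a pseudodifferential system of principal type with constant characteristics. Dencker and Wittsten proved that if the range of $Q$ is microlocally contained in the range of $P$ near a minimal bicharacteristic, then $Q=PE$ to infinite order on that bicharacteristic. We give a short proof of the full theorem. It uses only the standard calculus, Egorov's theorem and Malgrange's division theorem. No result on solvability or on condition $(\Psi)$ is assumed.

## 1. Introduction

### The theorem

Operators are classical and properly supported unless stated otherwise. An operator is *flat* at a point of the cotangent bundle if every homogeneous term of its full symbol vanishes there to infinite order. We recall the definitions of [DW].

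Let $P\in\Psi^m_{\rm cl}(\mathcal X)$ be an $N\times N$ system on an $n$-dimensional manifold, with principal symbol $P_m$. It is of *principal type* at $\varrho$ if some directional derivative $\partial_\nu P_m(\varrho)$ induces a bijection $\ker P_m(\varrho)\to\operatorname{coker}P_m(\varrho)$. It has *constant characteristics* near $\varrho$ if the eigenvalues close to $0$ have constant algebraic and geometric multiplicities near $\varrho$.

The range of $Q$ is *microlocally contained* in that of $P$ at a cone $K$ if, for some $N_0$, every $g\in H^{N_0}_{\rm loc}$ admits a $u\in\mathcal D'$ with $WF(Pu-Qg)\cap K=\emptyset$.

Put $d=n-1$. Write points of $T^*\mathbb R^n$ as $(t,x,\tau,\xi)$, and let $z=(x,\xi)\in\mathbb R^{2d}$. For $I=[t_-,t_+]$, possibly a point, set
$$\xi^0=(0,\dots,0,1),\qquad z_0=(0,\xi^0),\qquad \Gamma=\{(t,0,0,\xi^0):t\in I\}.$$
A real function $f_0(t,z)$ *strongly changes sign* on $[s,s']\times\{z\}$, where $s\le s'$, if $f_0(\cdot,z)$ vanishes on $[s,s']$, takes negative values arbitrarily close to the left of $s$, and takes positive values arbitrarily close to the right of $s'$.

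Let $\gamma:I\to T^*\mathcal X\setminus0$ be a characteristic point or a one-dimensional bicharacteristic of a homogeneous function $\lambda$. It is *minimal* if there are a smooth function $q$ and a homogeneous canonical transformation $\chi$, from a conic neighbourhood of $\Gamma$ onto one of $\gamma(I)$, with the following properties.

1. $\chi(t,0,0,\xi^0)=\gamma(t)$ and $\operatorname{Re}\chi^*(q\lambda)=\tau$.
2. The function $f_0=\operatorname{Im}\chi^*(q\lambda)|_{\tau=0}$ strongly changes sign on a sequence of segments $[s_j,s_j']\times\{z_j\}$ with $z_j\to z_0$, $\liminf s_j\ge t_-$ and $\limsup s_j'\le t_+$.
3. Every such sequence satisfies $\liminf(s_j'-s_j)\ge t_+-t_-$.

Conditions 2 and 3 spell out the condition $L_{\chi^*(q\lambda)}(\Gamma)=|\Gamma|$ of [DW, Definition 3.3].

**Theorem** (Dencker–Wittsten). *Let $K\subset T^*\mathcal X\setminus0$ be a compactly based cone, and let $P\in\Psi^m_{\rm cl}(\mathcal X)$ and $Q\in\Psi^k_{\rm cl}(\mathcal X)$ be $N\times N$ systems. Assume that $P$ is of principal type with constant characteristics near $K$, and that the range of $Q$ is microlocally contained in that of $P$ at $K$.*

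*Let $\gamma:I\to\{\det P_m=0\}$, and assume that $K$ contains a conic neighbourhood of $\gamma(I)$. Let $\lambda$ be the eigenvalue of $P_m$ that vanishes on $\gamma$. Suppose that $\gamma$ is a minimal characteristic point of $\lambda$, or a minimal bicharacteristic interval of $\lambda$ with injective regular projection in $S^*\mathcal X$.*

*Then there is an $N\times N$ system $E\in\Psi^{k-m}_{\rm cl}(\mathcal X)$ such that $Q-PE$ is flat on $\gamma(I)$.*

### Previous work

Wittsten [W] proved the scalar case, extending a theorem of Hörmander on first order differential operators. The only proof for systems that we know is the original one in [DW]. It reduces the problem to the arguments of [W]. These rest in turn on the Moyer–Hörmander proof that $(\Psi)$ is necessary for solvability [H, §26.4].

We keep the outline of those papers: divide $Q$ by $P$, derive an a priori estimate, and test it on Gaussian beams.

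### What is new

The contribution is the proof, which simplifies the argument in five ways.

* **No block diagonalization.** One left multiplication makes the principal symbol scalar. The multiplier need not be elliptic, because it can be cancelled in formal power series.
* **No reduction to $\tau+if$.** We use the canonical transformation that defines minimality, and work with $\tau+(b+i)f$. The normal form theorems and the invariance of $(\Psi)$ are not needed.
* **No $\varrho$-minimal intervals.** Near a minimal interval, $f$ is semidefinite on suitable open sets. This directly gives a beam concentrated at any prescribed interior time.
* **One construction for all cases.** A positive Poisson bracket is handled by choosing the initial Hessian of the phase. This removes the second normal form of [DW], its separate quasimodes, and the lemmas on limits of quotients.
* **No ordering of Taylor coefficients.** The amplitudes solve a single linear ODE. Its invertibility lets us test against every polynomial of bounded degree, and one rescaling finishes the proof.

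Several ingredients are borrowed, and we reprove them. The Baire argument and the truncated complex phase come from [H, §26.4]. The distance argument in Lemma 5 is that of Bony and Brezis [Bo, Br], which Hörmander uses for the same purpose. The vanishing of $f$ near minimal intervals appears in [H, W]. The multiplier is modelled on Dencker's treatment of real principal type systems [D1], and the determinant argument is from [D2]. For the motion of Gaussian packets under complex Hamiltonians, see also [GS].

### Tools

We write $\equiv$ for equality modulo operators of order $-\infty$ in a conic neighbourhood of the curve under discussion. Besides the pseudodifferential calculus [H, §18.1], we use two standard results.

**Division** [H, Theorem 7.5.6]. If a smooth complex function $\lambda$ satisfies $\lambda=0\ne\partial_\tau\lambda$ at a point, then every smooth germ there has the form $\lambda e+r$, with $e,r$ smooth and $r$ independent of $\tau$.

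**Egorov's theorem** [H, §25.3]. For $\chi$ as above there are scalar Fourier integral operators $F,F'$ of order $0$, associated with $\chi,\chi^{-1}$, such that $F'F\equiv\mathrm{Id}$ and $FF'\equiv\mathrm{Id}$. They preserve local Sobolev spaces and transport wave front sets by $\chi^{\pm1}$. Conjugation by them preserves classical operators, and $F'SF$ has principal symbol $\chi^*\sigma(S)$ near $\Gamma$.

## 2. Reduction to a model

Write $Q\prec P$ if the range of $Q$ is microlocally contained in that of $P$ at some conic neighbourhood of the curve. This relation is unchanged when $P$ and $Q$ are altered within their $\equiv$ classes. By the definition, $Q\prec P$ implies
$$BQ\prec BP,\qquad QB\prec P,\qquad Q-PB\prec P$$
for any system $B$. Replacing the solution $u$ by $F'u$ gives $F'QF\prec F'PF$. Applying a parametrix to $u$ gives $Q\prec PB$ when $B$ is elliptic on the curve.

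### Flatness

By the symbol calculus, operators flat at a point form a two-sided ideal that is closed under adjoints.

**Lemma 1.** *Flatness is invariant under changes of coordinates and under conjugation by $F,F'$.*

*Proof.* It suffices to consider scalar operators of order $0$, modulo those of order $-\infty$ near a point $\varrho$. Let $\mathcal F$ be the ideal of operators flat at $\varrho$. Let $\mathfrak m$ be the ideal of operators whose symbol of degree $0$ vanishes at $\varrho$. Since $\mathfrak m$ is invariant, it is enough to show that $\mathcal F=\bigcap_l\mathfrak m^l$.

By the composition formula, the term of degree $-j$ of an element of $\mathfrak m^l$ vanishes at $\varrho$ to order at least $l-2j$. This gives one inclusion.

Conversely, let $S\in\mathcal F$. Taylor's formula writes its principal symbol as $\sum u_ic_i$, where the $u_i$ are coordinates on the cosphere bundle centred at $\varrho$ and the $c_i$ are flat. Let $U_i,C_i$ have these full symbols. Then $S-\sum U_iC_i$ is flat of order $-1$. It therefore equals $U_0C_0$, with $U_0$ elliptic of order $-1$ and $C_0\in\mathcal F$. Thus $\mathcal F\subset\mathfrak m\mathcal F$, and iteration gives the other inclusion. ∎

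### Making the principal symbol scalar

Fix $\varrho\in\gamma(I)$. Let $J$ and $J'\le J$ be the algebraic and geometric multiplicities of the eigenvalue $0$ of $P_m(\varrho)$. Near $\varrho$, the Riesz projection $\Pi$ of $P_m$ for a small circle about $0$ is smooth and has rank $J$. Since the multiplicities are constant, the circle encloses just one eigenvalue, $\lambda=J^{-1}\operatorname{tr}(P_m\Pi)$. Hence $\det P_m$ vanishes at $\varrho$ to order at least $J$.

In bases adapted to the kernel and range of $P_m(\varrho)$, the principal type condition reads
$$P_m(\varrho+s\nu)=\begin{pmatrix}sC_1+O(s^2)&O(s)\\O(s)&C_2+O(s)\end{pmatrix},$$
where $C_1,C_2$ are invertible and $C_1$ has size $J'$. This determinant vanishes to order exactly $J'$. So $J'=J$, and $P_m\Pi=\lambda\Pi$ near $\varrho$. The formula
$$B_0=\Pi+\lambda\,(P_m|_{\ker\Pi})^{-1}(\mathrm{Id}-\Pi)$$
defines a smooth matrix near $\gamma(I)$, homogeneous of degree $0$, with
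$$B_0P_m=P_mB_0=\lambda\,\mathrm{Id}.\tag{1}$$

Let $B$ have principal symbol $B_0$ near $\gamma(I)$. Then $BQ\prec BP$. We claim that it suffices to find $E$ such that $BQ-BPE$ is flat on $\gamma(I)$.

Indeed, put $S=Q-PE$. Then $PBS$ is flat. Suppose that $S$ is not flat at $\varrho\in\gamma(I)$, and let $S_j$ be its term of highest degree that is not flat there. By (1) and the composition formula, $\lambda S_j$ is flat at $\varrho$. This is impossible, since $d\lambda(\varrho)\ne0$ by condition 1 and formal power series have no zero divisors.

We therefore replace $P,Q$ by $F'BPF,F'BQF$. By Lemma 1, a solution $E$ for this pair gives the solution $FEF'$ for the original pair. Dropping $\chi^*$ from the notation, we now have, near $\Gamma$,
$$Q\prec P,\qquad P_m=\lambda\,\mathrm{Id},\qquad \operatorname{Re}(q\lambda)=\tau.\tag{2}$$

### Division by $P$

Call an operator *tangential* if all terms of its symbol are independent of $\tau$ in one conic neighbourhood of $\Gamma$. Adjoints of tangential operators are tangential.

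Choose a small open conic neighbourhood $V\subset\{\xi_d>0\}$ of $\Gamma$ that is stable under $\tau\mapsto0$. By (2), the zeros of $\lambda$ in $V$ lie in $\{\tau=0\}$, and $q\,\partial_\tau\lambda$ has real part $1$ at each of them.

Every smooth homogeneous function $g$ on $V$ can be written on all of $V$ as
$$g=\lambda e+r,\qquad \partial_\tau r=0,\tag{3}$$
with $e,r$ smooth and homogeneous. To see this, restrict to $\xi_d=1$. Near each point of $\{\tau=0\}$, use the division theorem, or take $r=0$ if $\lambda\ne0$ there. Patch the remainders by a partition of unity independent of $\tau$. Then $(g-r)/\lambda$ extends smoothly across $\tau=0$. Finally, extend by homogeneity.

Apply (3) entrywise to successive terms of a symbol, and sum asymptotically. Doing this for $Q$ and for $D_t\,\mathrm{Id}$ gives
$$Q\equiv PE+R,\qquad PE_0\equiv D_t+A,$$
with $E$ of order $k-m$, and with $R,A$ tangential of orders $k,1$. We may take the principal symbols of $E_0$ and $A$ to be scalar, say $e$ and $\mu$. Then $\lambda e=\tau+\mu$.

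On $\Gamma$ we have $e\,\partial_\tau\lambda=1$. Thus $E_0$ is elliptic there, and $R\prec D_t+A$. Also $e/q=(q\,\partial_\tau\lambda)^{-1}$ on $\Gamma$, so $\operatorname{Re}(e/q)>0$ nearby. Setting $\tau=0$ in $\tau+\mu=(e/q)\,q\lambda$ gives $\mu=i(e/q)|_{\tau=0}\,f_0$. Hence, near $I\times\{z_0\}$,
$$\mu=(b+i)f,$$
where $b,f$ are smooth and real, and $f$ is a positive multiple of $f_0$.

It remains to prove that $R$ is flat on $\Gamma$. Composing on the right with an operator whose symbol is $\xi_d^{-k}$ near $\Gamma$, we may assume that $R$ has order $0$.

### What minimality provides

Put
$$\Omega_\delta=\{(t,z):\operatorname{dist}(t,I)<\delta,\ |z-z_0|<\delta\}.$$
A *sign change in $\Omega_\delta$* is a triple $(s,s',z)$ with $s<s'$, $[s,s']\times\{z\}\subset\Omega_\delta$ and $f(s,z)<0<f(s',z)$.

**Lemma 2.** *The function $f$ has the following properties.*

* **(M1)** *Every $\Omega_\delta$ contains a sign change.*
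* **(M2)** *If $t_-<t_0<t_+$ and $\delta$ is small enough, every sign change in $\Omega_\delta$ has $s<t_0<s'$.*

*Proof.* Condition 2 gives (M1). Given a sign change, put
$$s_1=\sup\{t\in[s,s']:f(t,z)<0\},\qquad s_2=\inf\{t\in[s_1,s']:f(t,z)>0\}.$$
Then $f$ strongly changes sign on $[s_1,s_2]\times\{z\}$. If (M2) failed, each $\Omega_{1/j}$ would contain such a segment lying on one side of $t_0$. This contradicts condition 3. ∎

The theorem is now reduced to the following statement.

**Proposition 3.** *Let $P\equiv D_t+A$ and $R\prec P$ near $\Gamma$, where $A,R$ are tangential systems of orders $1,0$. Suppose that $A$ has principal symbol $(b+i)f\,\mathrm{Id}$ near $\Gamma$, with $b,f$ smooth and real, and that $f$ satisfies (M1) and (M2). Then $R$ is flat on $\Gamma$.*

## 3. The a priori estimate

We may assume that $P$ and $R$ have compactly supported kernels. Choose classical symbols $a(t,x,\xi)$ and $r(t,x,\xi)$, compactly supported in $(t,x)$, whose terms agree with those of $A^*$ and $R^*$ near $\Gamma$.

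Choose an open conic neighbourhood $U_1\times\mathcal C$ of $\Gamma$ on which this agreement, the identity $P\equiv D_t+A$ and the range inclusion all hold. Here $\mathcal C$ is a narrow cone about $\zeta^0=(0,\xi^0)$ in the variables $\zeta=(\tau,\xi)$. Fix an open set $U$ with $I\times\{0\}\subset U\Subset U_1$, and fix $0<\epsilon_0<1/2$ with $\{|\zeta-\zeta^0|\le\epsilon_0\}\subset\mathcal C$.

Take $\psi\in C_c^\infty(\mathbb R^d\setminus0)$ equal to $1$ for $|\xi-\xi^0|\le\epsilon_0$. For small $h>0$, put
$$a_h=h\,a(t,x,\xi/h)\psi(\xi),\qquad r_h=r(t,x,\xi/h)\psi(\xi),$$
$$\mathcal L=hD_t+a_h(t,x,hD_x),\qquad \mathcal R=r_h(t,x,hD_x).$$
In $C_c^\infty$ we have $a_h=a_0\,\mathrm{Id}+O(h)$ and $r_h\sim\sum_{j\ge0}h^jr_j$; we choose the principal part of $a$ scalar everywhere. Near $I\times\{z_0\}$ we have
$$a_0=(b-i)f,$$
and the $r_j$ are the homogeneous terms of $R^*$.

Let $\|\cdot\|_l$ be the norm of $H^l(\mathbb R^n)$. Call a family $v=v_h\in C_c^\infty(U;\mathbb C^N)$ *localized* if $\|v\|_0=O(1)$ and, for every $l$,
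$$\hat v(\zeta)=O(h^l\langle\zeta\rangle^{-l})\quad\text{when }|h\zeta-\zeta^0|\ge\epsilon_0.$$
Such a family satisfies $\|v\|_l=O(h^{-l})$ for all real $l$.

**Lemma 4.** *For every $\ell>0$ there is an $M_0$ with the following property. If $M\ge M_0$, $v$ is localized and $\|\mathcal Lv\|_0=O(h^{M/2})$, then $\|\mathcal Rv\|_0=O(h^\ell)$.*

*Proof.* Choose a real $\varphi\in C_c^\infty(U_1)$ equal to $1$ on $U$. Choose a real symbol $\omega(\zeta)$ of order $0$, supported in a closed subcone of $\mathcal C$, and equal to $1$ for large $\zeta$ in the cone generated by $\{|\zeta-\zeta^0|\le\epsilon_0\}$. Put $Z=\omega(D)\varphi$. We may assume $N_0\ge0$. Set $\kappa=N_0+2\ell$.

For each $g\in H^{N_0}$ there is a $u\in\mathcal E'$ with $Z^*(Rg-Pu)\in C_c^\infty$. Hence, for some positive integer $\nu$,
$$|(g,R^*Zv)|\le\nu\big(\|P^*Zv\|_\nu+\|v\|_{-\kappa}\big)\qquad\text{for all }v\in C_c^\infty(U).$$
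For fixed $\nu$, the $g$ satisfying this inequality form a closed, convex, symmetric set. By Baire's theorem, one of these sets contains a ball about $0$. For that $\nu$,
$$\|R^*Zv\|_{-N_0}\le C\big(\|P^*Zv\|_\nu+\|v\|_{-\kappa}\big).\tag{4}$$

The operator $a(t,x,D_x)\omega(D)$ is pseudodifferential on $\mathbb R^n$, with symbol $a\omega$, and likewise for $r$. Thus $(P^*-D_t-a(t,x,D_x))Z$ and $(R^*-r(t,x,D_x))Z$ have order $-\infty$. For localized $v$, both $Zv-v$ and $\psi(hD_x)v-v$ are $O(h^\infty)$ in every Sobolev norm. Consequently
$$hP^*Zv=\mathcal Lv+O(h^\infty),\qquad R^*Zv=\mathcal Rv+O(h^\infty)\quad\text{in }L^2.$$
If $M\ge M_0:=4(\kappa+\nu+1)$, then
$$\|P^*Zv\|_\nu^2\le\|P^*Zv\|_0\|P^*Zv\|_{2\nu}=O(h^{M/2-2\nu-2})=O(h^{2\kappa}).$$
Now (4) gives
$$\|R^*Zv\|_0^2\le\|R^*Zv\|_{-N_0}\|R^*Zv\|_{N_0}=O(h^{\kappa-N_0})=O(h^{2\ell}).\qquad∎$$

## 4. The phase

Fix an integer $M\ge2$. We look for a real curve $z(t)=(y(t),\eta(t))$ and a phase
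$$w(t,x)=S(t)+\eta(t)\cdot X+\phi(t,X),\qquad X=x-y(t).$$
Here $\phi$ is a complex polynomial in $X$ with terms of degrees $2,\dots,M$. Its Hessian $W(t)$ at $X=0$ must have positive definite imaginary part.

Let $a_0^M(t,X,\Xi)$ be the Taylor polynomial of degree $M$ of $a_0(t,y+X,\eta+\Xi)$ in $(X,\Xi)$. We require
$$\mathcal E:=\partial_tw+a_0^M(t,X,\partial_X\phi)=O(|X|^{M+1}).\tag{5}$$
Since $\partial_tw=\dot S-\eta\cdot\dot y+\dot\eta\cdot X+\dot\phi-\dot y\cdot\partial_X\phi$, this means
$$\dot S=\eta\cdot\dot y-a_0(t,z),\tag{6}$$
$$\dot\eta-W\dot y=-(\partial_xa_0+W\partial_\xi a_0)(t,z),\qquad
\dot\phi=\big[\dot y\cdot\partial_X\phi-a_0^M(t,X,\partial_X\phi)\big]_{2,\dots,M}.\tag{7}$$
The bracket keeps the terms of degrees $2,\dots,M$.

Since $\operatorname{Im}W>0$, the map $(\dot y,\dot\eta)\mapsto\dot\eta-W\dot y$ is an isomorphism $\mathbb R^{2d}\to\mathbb C^d$. So (7) is a smooth system of ordinary differential equations for $(z,\phi)$. We call its solutions *rays*. Because $a_0=(b-i)f$, a ray satisfies
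$$\dot z=0\quad\text{wherever } f=0\text{ and }d_zf=0.\tag{8}$$

We need one more identity. At a point of a ray where $f=0$, put $G=f_x+Wf_\xi$. Then $\dot\eta-W\dot y=(i-b)G$, so
$$f_x\cdot\dot y+f_\xi\cdot\dot\eta=G\cdot\big(\dot y+(i-b)f_\xi\big).$$
The imaginary part of the equation for $\dot\eta-W\dot y$, together with $\operatorname{Im}G=(\operatorname{Im}W)f_\xi$, gives $(\operatorname{Im}W)(\dot y+(i-b)f_\xi)=-\bar G$. Therefore
$$\frac d{dt}f(t,z(t))=f_t-G\cdot(\operatorname{Im}W)^{-1}\bar G\quad\text{wherever }f=0.\tag{9}$$

A ray on a compact interval has a *well* at an interior time $t_1$ if
$$\Phi(t)=\int_{t_1}^tf(s,z(s))\,ds$$
is nonnegative on the interval and positive at both ends. By (6), $\Phi=\operatorname{Im}S$ if we normalize $S(t_1)=0$.

**Lemma 5.** *Let $t_0$ be an interior point of $I$, or its only point. For every $M\ge2$ and every small $\epsilon>0$, some ray with graph $\{(t,z(t))\}$ in $\Omega_\epsilon$ has a well at a time $t_1$ with $|t_1-t_0|<\epsilon$.*

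*Proof.* Call a ray *standard* if $\phi(t_0,X)=i|X|^2/2$.

**Case 1: $t_-<t_0<t_+$.** Let $\delta$ be small, and take a sign change $(s,s',z_1)$ in $\Omega_\delta$. Then $(s,s',z)$ is a sign change in $\Omega_\delta$ for all $z$ in an open ball $\mathcal B$ about $z_1$. By (M2), $s<t_0<s'$ and
$$f\le0\ \text{ on }[s,t_0]\times\mathcal B,\qquad f\ge0\ \text{ on }[t_0,s']\times\mathcal B.\tag{10}$$
Indeed, a value of the wrong sign would give a sign change on one side of $t_0$.

In particular, $f(t_0,\cdot)=0$ on $\mathcal B$. Letting $\delta\to0$ shows that $f(t_0,\cdot)$ vanishes to infinite order at $z_0$. This applies to every interior time, hence to all times in $I$. So the constant pair $(z_0,i|X|^2/2)$ solves (7) on $I$. By continuous dependence, for small $\delta$ the standard ray with $z(t_0)=z_1$ exists on $[s,s']$ and stays in $\Omega_\epsilon$.

Follow this ray forward from $t_0$. Let $t'$ be its first exit time from $\mathcal B$, or $s'$ if it does not exit. By (10), $f\ge0$ along the ray on $[t_0,t']$. Suppose that $f$ vanished along this whole arc. For $t<t'$, the point $z(t)$ would be an interior minimum of $f(t,\cdot)$ on $\mathcal B$, so $\dot z=0$ by (8). Then $z(t)=z_1$, $t'=s'$ and $f(s',z_1)=0$, a contradiction.

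Thus $\int_{t_0}^tf$ is nonnegative on $[t_0,t']$ and positive at $t'$. The same argument backward in time gives a well at $t_1=t_0$.

**Case 2: $I=\{t_0\}$.** It suffices to find a ray in $\Omega_\epsilon$ along which $f$ is negative at one time and positive at a later time. A minimum of $\int f$ between those times is then a well. Suppose that there is no such ray. We first show that
$$f=0\ \Longrightarrow\ f_t\le0\qquad\text{in }\Omega_\epsilon.\tag{11}$$
At a zero of $f$, the term $G\cdot(\operatorname{Im}W)^{-1}\bar G$ in (9) can be made arbitrarily small by the choice of the initial Hessian:

* If $f_\xi=0$, take $W=i\sigma\,\mathrm{Id}$ with $\sigma$ large. The term equals $|f_x|^2/\sigma$.
* If $f_\xi\ne0$, choose a real symmetric $W_1$ with $W_1f_\xi=-f_x$, and take $W=W_1+i\sigma\,\mathrm{Id}$ with $\sigma>0$ small. The term equals $\sigma|f_\xi|^2$.

A zero with $f_t>0$ would therefore give an excluded ray. This proves (11).

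Let $\mathcal Z_t(z)$ be the position at time $t$ of the standard ray starting at $z$. We have $\mathcal Z_{t_0}=\mathrm{id}$. By the inverse function theorem, there are a closed ball $\mathcal B$ and an open ball $\mathcal B'$ about $z_0$ with $\mathcal Z_t(\mathcal B)\supset\mathcal B'$ for $t$ near $t_0$. We can arrange that, at these times, the rays from $\mathcal B$ stay in $\Omega_\epsilon$ and have speed at most $C$.

Take a sign change $(s,s',z_1)$ in $\Omega_\delta$, with $\delta$ small. For $s\le t\le s'$, define the compact set
$$F_t=\mathcal Z_t\Big(\overline{\{z\in\mathcal B: f(t',\mathcal Z_{t'}(z))<0\text{ for some }t'\in[s,t]\}}\Big).$$
These sets have three properties:

* (a) $f(t,\cdot)\le0$ on $F_t$, by our supposition.
* (b) $F_t$ contains every $z\in\mathcal B'$ with $f(t,z)<0$.
* (c) Each point of $F_t$ lies on a standard ray from $\mathcal B$ that belongs to $F_{t'}$ for all $t'\in[t,s']$.

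Put $\Delta(t)=\operatorname{dist}(z_1,F_t)$. By (b), $\Delta(s)=0$. By (c), $\Delta(t)-Ct$ is nonincreasing. Thus $\Delta\le2C\delta$, and for small $\delta$ any point $z^*\in F_t$ nearest to $z_1$ lies in $\mathcal B'$. We claim that, for $t<s'$,
$$\operatorname{dist}(z^*,F_{t+\sigma})=o(\sigma)\qquad(\sigma\downarrow0).$$
By (a), there are three possibilities at $(t,z^*)$.

* If $f<0$, the claim follows from (b).
* If $f=0$ and $d_zf=0$, it follows from (c) and (8).
* If $f=0$ and $d_zf\ne0$, then (11) gives $f\big(t+\sigma,z^*-c\sigma\nabla_zf(t,z^*)\big)<0$ for each fixed $c>0$ and all small $\sigma>0$. The claim follows from (b).

Hence $\Delta'\le0$ wherever the derivative exists. Since $\Delta(t)-Ct$ is nonincreasing,
$$\Delta(s')\le\Delta(s)+\int_s^{s'}\Delta'(t)\,dt\le0.$$
So $z_1\in F_{s'}$. As $f(s',z_1)>0$, this contradicts (a). ∎

## 5. The beams

Take a ray from Lemma 5, with $\epsilon<\epsilon_0/2$ so small that the curve $(t,y(t))$ lies in $U$. Normalize $S(t_1)=0$. The compact set
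$$\Sigma=\{(t,y(t)):\Phi(t)=0\}$$
avoids the ends of the ray. On $\Sigma$ we have $f(t,z(t))=\Phi'(t)=0$, so $dw=(0,\eta(t))$ by (6).

Choose $\theta\in C_c^\infty(U)$ equal to $1$ near $\Sigma$. Take its support so close to $\Sigma$ that $w$ is defined there and, for some $c>0$,
$$\operatorname{Im}w\ge\Phi(t)+c|X|^2,\qquad |dw-\zeta^0|\le\epsilon_0/2\qquad\text{on }\operatorname{supp}\theta.\tag{12}$$
We regard $\theta$ and all amplitudes as functions of $(t,X)$.

By (12), the functions
$$g_{t,h}(Y)=\theta(t,\sqrt hY)\,e^{i\phi(t,\sqrt hY)/h}$$
form a bounded set in $\mathcal S(\mathbb R^d)$. For a symbol $p$ and an amplitude $u$, the substitution $X=\sqrt hY$ gives, at each time $t$,
$$\big\|p(x,hD_x)(\theta ue^{iw/h})\big\|_{L^2_x}
=h^{d/4}e^{-\Phi(t)/h}\big\|p(y+\sqrt hY,\eta+\sqrt hD_Y)\big[u(t,\sqrt hY)g_{t,h}\big]\big\|_{L^2_Y}.\tag{13}$$

Call a family of symbols in $(Y,\Xi)$ *moderate* if, for one fixed $l$, each of their derivatives is uniformly $O(\langle(Y,\Xi)\rangle^l)$. The corresponding operators are equicontinuous from $\mathcal S$ to $L^2$, by integration by parts in $\Xi$.

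Let $\mathcal P$ be the space of $\mathbb C^N$-valued polynomials in $X$ of degree at most $M$.

**Lemma 6.** *If $\ell$ and $M$ are as in Lemma 4, then*
$$\|\mathcal R(\theta ue^{iw/h})\|_0=O(h^\ell)\qquad\text{for every }u\in\mathcal P.$$

*Proof.* Let $\mathcal L^M$ be the differential operator obtained from $\mathcal L$ by replacing $a_h(t,\cdot)$ with its Taylor polynomial of degree $M$ at $z(t)$. Conjugation by $e^{iw/h}$ turns $hD_x-\eta$ into $\partial_X\phi+hD_X$. Thus, in the coordinates $(t,X)$,
$$e^{-iw/h}\mathcal L^Me^{iw/h}=\mathcal E+h(D_t+T_h).$$
Here $T_h$ is a matrix differential operator in $X$. Its coefficients are polynomials in $X$ of bounded degree, and they are bounded with all $t$-derivatives, uniformly in $h$.

Let $\pi$ denote truncation of polynomials at degree $M$. The equation
$$D_tu+\pi T_hu=0$$
is a linear ODE in the finite-dimensional space $\mathcal P$. Let $u_i(t)$ be the solutions whose values at $t_1$ form a fixed basis. The fundamental matrix, its $t$-derivatives and its inverse are bounded uniformly in $h$. Put $v_i=\theta u_ie^{iw/h}$. We check the hypotheses of Lemma 4 for $v_i$.

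First, $v_i$ is localized. If $|h\zeta-\zeta^0|\ge\epsilon_0$, then (12) gives $|dw-h\zeta|\ge c'(1+|h\zeta|)$ and $\operatorname{Im}w\ge0$ on the support. Repeated integration by parts gives
$$\hat v_i(\zeta)=O\big(h^{2l}(1+|h\zeta|)^{-2l}\big)=O(h^l\langle\zeta\rangle^{-l})\quad\text{for every }l\in\mathbb N.$$

Next,
$$\mathcal L^Mv_i=\theta e^{iw/h}\big(\mathcal Eu_i+h(1-\pi)T_hu_i\big)+[\mathcal L^M,\theta](u_ie^{iw/h}).$$
By (5) and (12), the first term is $O(|X|^{M+1}e^{-c|X|^2/h})=O(h^{(M+1)/2})$. The second is exponentially small, since $\operatorname{Im}w>0$ on $\operatorname{supp}d\theta$.

By Taylor's formula, the symbol of $\mathcal L-\mathcal L^M$ at $z(t)+\sqrt h(Y,\Xi)$ is $h^{(M+1)/2}$ times a moderate family. So (13) gives $\|(\mathcal L-\mathcal L^M)v_i\|_0=O(h^{(M+1)/2})$. Lemma 4 now yields $\|\mathcal Rv_i\|_0=O(h^\ell)$.

Finally, any fixed $u\in\mathcal P$ equals $\sum c_i(t,h)u_i(t)$ with bounded scalars $c_i$. Since $\mathcal R$ acts only in $x$,
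$$\mathcal R(\theta ue^{iw/h})=\sum c_i(t,h)\,\mathcal Rv_i=O(h^\ell)\quad\text{in }L^2.\qquad∎$$

## 6. Proof of Proposition 3

The set where $R^*$ is flat is closed. It therefore suffices to show that every $r_j$ vanishes to infinite order at $(t_0,z_0)$, for each $t_0$ as in Lemma 5.

Give the derivative $\partial_t^l\partial_z^\alpha r_j$ the *weight* $2j+2l+|\alpha|$. Suppose that some derivative, of weight $k_0$, is nonzero at $(t_0,z_0)$. It is then nonzero in a neighbourhood $\mathcal N$ of that point.

Put $\ell=n+k_0$, and choose $M\ge\max(2,k_0)$ as in Lemma 4. Then use Lemma 5 to choose a ray as in Section 5, with a well at $t_1$, such that $(t_1,z_1)\in\mathcal N$, where $z_1=z(t_1)$.

Let $k_1\le k_0$ be the least weight of a derivative that is nonzero at $(t_1,z_1)$. Define
$$p(T,Y,\Xi)=\sum_{2j+2l+|\alpha|=k_1}\frac{\partial_t^l\partial_z^\alpha r_j(t_1,z_1)}{l!\,\alpha!}\,T^l(Y,\Xi)^\alpha.$$
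Since $l$ and $\alpha$ determine $j$, this matrix polynomial is not zero.

Fix $T\in\mathbb R$ and put $t=t_1+hT$. Then $z(t)=z_1+O(h)$, so Taylor's formula gives
$$h^{-k_1/2}\,r_h\big(t,z(t)+\sqrt h(Y,\Xi)\big)=p(T,Y,\Xi)+\sqrt h\,p_h(Y,\Xi),\tag{14}$$
with $p_h$ moderate. Moreover $\Phi(t)=O(h^2)$, and in $\mathcal S$ we have
$$g_{t,h}\longrightarrow g:=e^{iW(t_1)Y\cdot Y/2}.$$

For some $T$, the operator $g^{-1}p(T,Y,D_Y)g$ is a nonzero differential operator of order at most $k_1$. It cannot annihilate all polynomials of degree at most $k_1$. Hence there are $\beta$ with $|\beta|\le k_1$ and $\mathbf e\in\mathbb C^N$ such that the continuous function
$$H(T)=\|p(T,Y,D_Y)(Y^\beta g\,\mathbf e)\|_{L^2_Y}^2$$
is not identically zero.

Let $v=\theta X^\beta e^{iw/h}\mathbf e$. By (13) and (14), for each $T$,
$$h^{-d/2-k_1-|\beta|}\,\|(\mathcal Rv)(t_1+hT,\cdot)\|_{L^2_x}^2\longrightarrow H(T).$$
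Fatou's lemma gives
$$\liminf_{h\to0}\,h^{-1-d/2-k_1-|\beta|}\,\|\mathcal Rv\|_0^2\ \ge\ \int_{\mathbb R}H(T)\,dT>0.$$
But Lemma 6 gives $\|\mathcal Rv\|_0^2=O(h^{2\ell})$, and
$$1+d/2+k_1+|\beta|\le n+2k_0<2\ell.$$
This is a contradiction. Hence $R^*$, and so $R$, is flat on $\Gamma$. This proves Proposition 3 and the theorem. ∎

**Remark.** Principal type and constant characteristics were used only to obtain (1). Also, for $Q=\mathrm{Id}$ the conclusion of the theorem is impossible, because $\det P_m=0$ on $\gamma$. The argument therefore reproves that $P$ is not solvable at any conic neighbourhood of $\gamma(I)$.
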